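\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theor}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Recurrent, Non-Periodic Viscosity Solutions\\ for Generic Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
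\maketitle

\begin{abstract}
On the circle, every viscosity solution of a time-periodic Tonelli Hamilton-Jacobi equation converges to a periodic one. Charfi showed by an example that this fails in higher dimension.

We prove that the failure is generic. For a $C^\infty$-generic Tonelli Hamiltonian on $\T^d$, $d\geq5$, the class of every KAM torus is accumulated by cohomology classes in which the Lax-Oleinik operator has periodic points of all periods and has every odometer as an $\omega$-limit set. In these classes the minimizing measure is unique, and a generic initial datum converges to no periodic solution. On every closed manifold of dimension at least $2$, the same behaviour occurs in locally generic three-parameter families.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection{Overview}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. Let $H:\T^1\times T^*M\to\R$ be a smooth \textit{Tonelli Hamiltonian}: $\partial^2_{pp}H$ is positive definite, $H$ is superlinear in $p$, and its flow is complete. We identify a class $c\in H^1(M,\R)$ with its harmonic representative and consider the equation
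\begin{equation}\label{HJ}
\partial_tu+H(t,x,c+\partial_xu)=\alpha(c).
\end{equation}
Here $\alpha(c)$ is the only constant for which the viscosity solutions stay bounded as $t\to+\infty$. The \textit{Lax-Oleinik operator} $\cT_c$ sends $u(0,\cdot)\in\mathcal C(M,\R)$ to $u(1,\cdot)$. We write $\omega(u)$ for the set of uniform limit points of $(\cT_c^nu)_{n\geq0}$.

When $H$ is autonomous, $\omega(u)$ is a point, by Fathi's theorem \cite{Fat}. When $H$ depends on time, it may be a periodic orbit of higher period \cite{FM}. On the circle nothing else can happen, whatever the class $c$ \cite{Ber02,BR}. Charfi \cite{Cha} constructed, on every manifold of dimension $d\geq2$, a Hamiltonian with a smooth recurrent solution that is not periodic. On the $\omega$-limit set of his solution, the operator acts as an \textit{odometer}. This is the translation by $1$ on a group $\varprojlim\Z/Q_i\Z$, where $Q_i$ divides $Q_{i+1}$ and $Q_i\to\infty$.

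Charfi's example uses infinitely many minimizing periodic orbits. Bernard and Contreras \cite{BC} proved that having infinitely many ergodic minimizing measures in some class is a property of infinite codimension. Moreover, Du, Su and Thieullen \cite{DST} proved that, in a fixed class and after adding a $C^2$-generic potential, the Aubry set is one hyperbolic periodic orbit. All recurrent solutions are then periodic \cite{ChaR}. It is thus natural to ask whether the one-dimensional theorem survives generically: \textit{for a generic $H$, do all the solutions of \eqref{HJ}, in all classes, converge to periodic solutions?} We show that they do not, even for nearly integrable systems.

\subsection{Main Results}

Fix a smooth Tonelli Hamiltonian $H_*$ and $R>0$. Let $\cH$ be the set of smooth Tonelli Hamiltonians equal to $H_*$ on $\{|p|\geq R\}$. Let $\cH_e$ be the set of smooth families $(H_s)$ in $\cH$, indexed by the closed unit ball of $\R^e$, so that $\cH_0=\cH$. With the $C^\infty$ topology, these are open subsets of affine Fréchet spaces.

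\begin{defi}\label{DefUniv}
The pair $(H,c)$ is \textit{universal} if the following properties hold.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one minimizing measure in the class $c$.
\item For every $Q\geq1$, the operator $\cT_c$ has a periodic point of minimal period $Q$.
\item Every odometer is topologically conjugate to $\cT_c|_{\omega(u)}$ for some $u$ with $u\in\omega(u)$.
\item For $u$ in a residual subset of $\mathcal C(M,\R)$, the system $\cT_c|_{\omega(u)}$ factors onto the cyclic permutation of $\Z/Q\Z$ for every $Q$. In particular, $u$ converges to no periodic solution.
\end{enumerate}
\end{defi}

For $M=\T^d$, a \textit{KAM torus of class $c$} is the graph of $c+\partial_xu$, where $u$ is a smooth $1$-periodic solution of \eqref{HJ}, provided that the flow on this graph is conjugate to a linear flow by a time-preserving smooth diffeomorphism.

\begin{theor}\label{Main1}
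Let $M=\T^d$ with $d\geq5$. Every $H$ in a residual subset of $\cH$ has the following property. If $H$ has a KAM torus of class $c_0$ contained in $\{|p|<R\}$, then every neighbourhood of $c_0$ contains a Cantor set of classes $c$ for which $(H,c)$ is universal.
\end{theor}

If $H_*$ depends only on $p$, the KAM theorem provides such tori for every $H$ near $H_*$. Hence \textit{a generic nearly integrable Hamiltonian on $\T^d$, $d\geq 5$, has recurrent, non-periodic viscosity solutions of every odometer type, in uncountably many cohomology classes.}

The class $c$ enters the proof as a source of three parameters. If these are supplied from outside, the topology of $M$ plays no role and we reach the optimal dimension.

\begin{theor}\label{Main2}
Let $M$ be any closed connected manifold of dimension $d\geq2$, and let $H_*=\frac12|p|^2$. There is a non-empty open subset of $\cH_3$ in which, for a generic family, $(H_s,0)$ is universal for all $s$ in a Cantor set.
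\end{theor}

Both theorems come from an object that reproduces itself, which we call a \textit{quartic torus}. It is a minimizing Diophantine torus, of codimension one in space-time, away from which the Lagrangian grows only like the fourth power of the distance. After an arbitrarily small perturbation, it is replaced by a new quartic torus, whose time-zero section has a large number of cyclically permuted components. After a second perturbation, the presence of quartic tori becomes an open property. A Baire argument lets us repeat this infinitely many times.

Several ideas are borrowed. Nested resonances were used by Markus and Meyer \cite{MM} to find solenoids in generic Hamiltonian systems, and self-reproducing structures by Bonatti and Díaz \cite{BD} to find odometers. The construction of \cite{MM} runs through elliptic periodic orbits, which are not minimizing. Resonant islands next to a degenerate invariant circle appear in Chenciner's work \cite{Che}. Quartic tori are normally parabolic, and the bifurcations of such tori are studied in \cite{BHY}. We treat their persistence by the counter-term method of Moser and Herman \cite{Mos,Fej}. The new point is a degeneracy that is compatible with minimization, has finite codimension, and can be recreated at every step.

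\subsection{Structure of the Article}

Section \ref{SecTools} reduces universality to a property of the Mañé set. Section \ref{SecQuartic} introduces quartic tori and their normal forms. Section \ref{SecRenew} builds a quartic torus of higher order from a given one, and Section \ref{SecPersist} proves persistence. The two theorems are proved in Section \ref{SecProof}.

\section{Preliminary Tools and Properties}\label{SecTools}

\subsection{Peierls Barriers and the Mañé Set}

Set $N=\T^1\times M$ and let $L$ be the Lagrangian of $H$. The \textit{minimizing measures} of class $c$ are the invariant probability measures that minimize $\int(L-c)$, and the minimum is $-\alpha(c)$. The \textit{action} $A(\gamma)$ of a curve is the integral of $L-c+\alpha(c)$ along it. Let $h^n(x,y)$ be the least action of a curve $[0,n]\to M$ from $x$ to $y$, so that $\cT_c^nu(x)=\min_y\{u(y)+h^n(y,x)\}$. Following \cite{FM}, for $j\in\Z/Q\Z$ we set
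\[
h^{Q\infty+j}=\liminf_{n\to\infty,\ n\equiv j\ (Q)}h^n,\qquad h^\infty=\liminf_{n\to\infty}h^n=\min_jh^{Q\infty+j}.
\]
The \textit{Aubry set} $\cA\subset N$ consists of the points through which pass loops with integer durations tending to $\infty$ and actions tending to $0$. A curve is \textit{semi-static} if each of its segments has least action among the curves, of any duration, with the same endpoints in $N$. The \textit{Mañé set} $\cN(H,c)\subset N$ is the union of the graphs of the semi-static curves defined on $\R$.

The next facts are classical; see \cite{Mat,Ber02,Ber08}, and \cite{Ber10} for the last one.

\begin{prop}\label{Facts}
\begin{enumerate}
\item The least actions on $[t,t+n]$, $n\geq1$, are uniformly bounded and equi-Lipschitz in $t$ and in the endpoints. Loops have non-negative action, and $\cT_c$ is non-expansive.
\item Minimizing measures are supported above $\cA$, and $\cA\subset\cN(H,c)$. Each infinite end of a semi-static curve accumulates only on $\cA$, and the limits of its time averages are minimizing measures.
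\item If the minimizing measure is unique, there is only one static class. Thus $h^\infty(x,y)+h^\infty(y,x)=0$ whenever $(0,x)$ and $(0,y)$ belong to $\cA$.
\item The Mañé set and the set of minimizing measures are compact, and depend upper semi-continuously on $(H,c)\in\cH\times H^1(M,\R)$.
\end{enumerate}
\end{prop}

The first point allows us to pass to the limit in the semigroup property:
\begin{align}
h^{Q\infty+j+1}(x,y)&=\min_z\{h^{Q\infty+j}(x,z)+h^1(z,y)\}=\min_z\{h^1(x,z)+h^{Q\infty+j}(z,y)\},\label{Semi}\\
h^{Q\infty+i+j}(x,y)&\leq h^{Q\infty+i}(x,z)+h^{Q\infty+j}(z,y).\label{Tri}
\end{align}

\subsection{A Criterion for Universality}

We say that $(H,c)$ is \textit{$Q$-divisible} if, on a neighbourhood of $\cN(H,c)$, the function $t:N\to\R/\Z$ lifts continuously to $\R/Q\Z$. By Proposition \ref{Facts}, this is an open condition.

\begin{prop}\label{Criterion}
If $(H,c)$ has a unique minimizing measure and is $Q$-divisible for every $Q$, then it is universal.
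\end{prop}

\begin{proof}
Fix $(0,x_0)\in\cA$. We first show that
\begin{equation}\label{Key}
h^{Q\infty+j}(x_0,x_0)=0\iff j=0\text{ in }\Z/Q\Z.
\end{equation}
Running $Q$ times along loops of small action gives $h^{Q\infty}(x_0,x_0)=0$. Conversely, take loops at $(0,x_0)$ whose durations are congruent to $j$ and tend to $\infty$, and whose actions tend to $0$. Their accumulation points belong to $\cA$, by the first point of Proposition \ref{Facts}. So the loops eventually lie in the neighbourhood where $t$ lifts to $\R/Q\Z$. Their durations are then multiples of $Q$.

\textit{Periodic solutions.} Set $v_Q^j=h^{Q\infty+j}(x_0,\cdot)$. By \eqref{Semi}, $\cT_cv_Q^j=v_Q^{j+1}$. By \eqref{Key}, the minimal period of $v_Q^0$ is $Q$.

\textit{Odometers.} Let $\Gamma=\varprojlim\Z/Q_i\Z$. The sequence $v^0_{Q_i}$ is non-decreasing, bounded and equi-Lipschitz, so it converges uniformly. Let $g=(g_i)\in\Gamma$ and $i<l$. Applying $\cT_c^n$ with $n\equiv g_l$ modulo $Q_l$ gives
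\[
\|v_{Q_l}^{g_l}-v_{Q_i}^{g_i}\|_\infty\leq\|v_{Q_l}^0-v_{Q_i}^0\|_\infty .
\]
Hence the non-decreasing sequence $v_{Q_i}^{g_i}$ converges, uniformly in $g$, to a function $u_g$. The map $g\mapsto u_g$ is continuous and $\cT_cu_g=u_{g+1}$. By \eqref{Key}, $u_g(x_0)=0$ if and only if $g=0$. If $u_g=u_{g'}$, then $u_{g+n}=u_{g'+n}$ for all $n\geq0$. Letting $n$ tend to $-g$ in $\Gamma$ gives $u_0=u_{g'-g}$, so $g=g'$. Thus $g\mapsto u_g$ conjugates the odometer to $\cT_c|_{\omega(u_0)}$, and $u_0\in\omega(u_0)$.

\textit{Generic initial data.} Fix $Q$, and set $w_j=h^{Q\infty+j}(\cdot,x_0)$ and $w=\min_jw_j$. We claim that, at a point $y$ where $w$ is differentiable, only one index $j$ satisfies $w_j(y)=w(y)$.

For such an index, \eqref{Semi} gives a curve $\gamma:[0,\infty)\to M$ issued from $y$ with
\[
w(y)=A(\gamma|_{[0,n]})+w_{j-n}(\gamma(n))\quad\text{for all }n.
\]
Since $w(x)\leq h^n(x,x')+w(x')$ for all $x,x'$ and $n$, we have $w_{j-n}(\gamma(n))=w(\gamma(n))$, and $\gamma$ is semi-static. The first variation formula gives $dw(y)=c-\partial_vL(0,y,\dot\gamma(0))$. So $\gamma$ does not depend on $j$. Let $z$ be a limit point of $\gamma(nQ)$. Then $(0,z)\in\cA$ and $w_j(z)=w(z)$. Choose $i$ with $h^{Q\infty+i}(x_0,z)=h^\infty(x_0,z)$. By \eqref{Tri} and Proposition \ref{Facts}, $h^{Q\infty+i+j}(x_0,x_0)=0$. Hence $j=-i$, which proves the claim.

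Now consider the continuous functionals
\[
m_j(u)=\liminf_{n\equiv j\ (Q)}\cT_c^nu(x_0)=\min_M(u+w_j),\qquad m_j(\cT_cu)=m_{j+1}(u).
\]
The set of $u$ for which $j\mapsto m_j(u)$ has a unique minimum is open. It is also dense. Indeed, $w$ is differentiable almost everywhere, and a $C^0$-small change of $u$ makes $u+w$ minimal at a single point, where $w$ is differentiable. For $u$ in this set and $v\in\omega(u)$, the vector $(m_j(v))_j$ is a cyclic shift of $(m_j(u))_j$. So $v\mapsto-\operatorname{argmin}_jm_j(v)$ is a factor map from $\omega(u)$ onto $\Z/Q\Z$. Intersecting over $Q$ gives (iv).
\end{proof}

\subsection{Locating the Mañé Set}

Let $\hat H=p_0+H(t,x,p)$ be the extended Hamiltonian on $T^*N$.

\begin{lem}\label{Locate}
Let $U\subset N$ be an open set containing $\cN(H,c)$. Let $\xi=c-\beta\,dt+df$ on $U$, where $\beta\in\R$ and $f$ is smooth. Assume that $\hat H\circ\xi\leq0$, with equality exactly on a non-empty compact set $\Sigma$. Assume that $\xi(\Sigma)$ is invariant, minimal and uniquely ergodic for the flow of $\hat H$. Then $\cN(H,c)=\Sigma$ and the minimizing measure is unique.
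\end{lem}

\begin{proof}
By Fenchel's inequality, $\ell=L-c+\beta-df(1,v)$ is non-negative above $U$. It vanishes exactly on the Legendre image $\tilde\Sigma$ of $\xi(\Sigma)$. Integrating $\ell$ against the invariant measure of $\tilde\Sigma$ gives $\alpha(c)\geq\beta$. Integrating it against a minimizing measure gives $\beta\geq\alpha(c)$. So $\beta=\alpha(c)$, and every minimizing measure is carried by $\tilde\Sigma$.

Let $\gamma:\R\to M$ be semi-static. Its graph lies in $U$. By Proposition \ref{Facts}, both of its ends accumulate on every point $(0,x)\in\Sigma\subset\cA$. Along integers $m\to-\infty$ and $n\to+\infty$ for which $\gamma(m)$ and $\gamma(n)$ tend to $x$,
\[
\int_m^n\ell(t,\gamma,\dot\gamma)\,dt\leq h^\infty(\gamma(m),\gamma(n))+f(0,\gamma(m))-f(0,\gamma(n))\longrightarrow0.
\]
Hence $\ell$ vanishes along $\gamma$, whose graph therefore lies in $\Sigma$.
\end{proof}

\section{Quartic Tori}\label{SecQuartic}

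From now on we fix $k\in\{0,1,2,3\}$ with $d\geq k+2$, the number $e=3-k$ of external parameters, and a linear subspace $C\subset H^1(M,\R)$. The letter $H$ denotes a family in $\cH_e$. The full parameter space is
\[
\cZ=\{s\in\R^e:|s|<1\}\times C.
\]
Theorem \ref{Main1} corresponds to $k=3$ and $C=H^1(\T^d,\R)$. Theorem \ref{Main2} corresponds to $k=0$ and $C=\{0\}$.

For $m\leq d$, let $DC_\gamma$ be the set of $\omega\in\R^m$ such that $|l\cdot\omega|\geq\gamma|l|^{-d^2}$ for all $l\in\Z^m\setminus\{0\}$. A vector is \textit{Diophantine} if it belongs to some $DC_\gamma$ with $\gamma>0$.

\subsection{Weights and Definition}

On $T^*(\T^m\times\R)$ we use positions $(\varphi,y)$ and momenta $(I,\eta)$. The \textit{central torus} is $\{y=\eta=0,\ I=0\}$. The mean in $\varphi$ is denoted by $[\,\cdot\,]$. We assign weights as follows:
\[
y:1,\qquad\eta:2,\qquad I:3,\qquad s-s_0:4,
\]
where $s_0$ is the parameter under consideration, if there is one. We write $F=O_j$ if the Taylor series of $F$ along the central torus contains only monomials of weight at least $j$. The bracket $\{F,S\}$ is the derivative of $F$ along the Hamiltonian vector field of $S$. It satisfies
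\begin{equation}\label{Bracket}
\{O_i,O_j\}=O_{i+j-3},\qquad\{\omega\cdot I,S\}=-\omega\cdot\partial_\varphi S.
\end{equation}

A \textit{chart} consists of a tubular neighbourhood $\Omega$ of the central torus of $T^*(\T^d\times\R)$, symplectic embeddings $\Phi_s:\Omega\to T^*N\cap\{|p|<R\}$, and positive functions $\kappa_s$ on $\Omega$, depending smoothly on $s$ near $s_0$. We require that $\Phi_{s_0}$ send the zero section to the graph of a closed form $\xi$ on an open subset of $N$. We also require that the periods of the Liouville form on the image of the central torus be independent of $s$. We denote by $\Sigma\subset N$ the projection of this image for $s=s_0$, and we use $\varphi$ as coordinates on $\Sigma$. The \textit{local Hamiltonian} is $F=\kappa_s\,\hat H_s\circ\Phi_s$.

\begin{defi}\label{DefQ}
The family $H$ has a \textit{quartic torus of order} $Q\geq1$ at $(s_0,c)\in\cZ$ if, in some chart:
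\begin{enumerate}[label=(Q\arabic*)]
\item $F=\omega\cdot I+O_4$ with $\omega$ Diophantine, and the coefficient of $y^4$ is negative for every $\varphi$;
\item $\xi$ is cohomologous to $c$ plus a multiple of $dt$; on $\Sigma$, the form $dt$ is cohomologous to $Q\,d\varphi_1$, and for $2\leq j\leq k+1$ the form $d\varphi_j$ is cohomologous to some $c_j\in C$ plus a multiple of $dt$;
\item $\cN(H_{s_0},c)=\Sigma$.
\end{enumerate}
The quartic torus is \textit{integrable} if moreover $F$ does not depend on $\varphi$.
\end{defi}

In this situation $(H_{s_0},c)$ is $Q$-divisible. Its minimizing measure is unique, by Lemma \ref{Locate} applied to a thin tube around $\Sigma$. The classes $c_2,\dots,c_{k+1}$ are linearly independent, because the classes of the forms $d\varphi_j$ are independent on $\Sigma$.

\subsection{Perturbations in a Chart}

\begin{lem}\label{Perturb}
Let $H$ have a quartic torus at $(s_0,c)$. Fix $r>0$ such that $\Omega$ contains the zero section above $\Delta=\T^d\times[-r,r]$.
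\begin{enumerate}
\item If $P$ is $C^\infty$-small and supported in a fixed compact subset of the domain of $F$, then $F+P$ is the local Hamiltonian of a family $H'$ close to $H$, for the same embeddings $\Phi_s$.
\item Let $H'$ be close enough to $H$ and $s'$ close enough to $s_0$. Let $\nu$ be a closed form on $\Delta$, small enough in $C^1$ and cohomologous to $\sum_{j=1}^{k+1}a_jd\varphi_j$. Set $c'=c+\sum_{j=2}^{k+1}a_jc_j$. Then $\Phi_{s'}(\operatorname{graph}\nu)$ is the graph of a closed form cohomologous to $c'$ plus a multiple of $dt$.

Assume moreover that the local Hamiltonian of $H'_{s'}$ is non-positive on $\operatorname{graph}\nu$, and vanishes there exactly on an invariant torus, interior to this graph and carrying a Diophantine linear flow. Then $\cN(H'_{s'},c')$ is the projection to $N$ of this torus.
\end{enumerate}
\end{lem}

\begin{proof}
1. The function $\hat H_s+(P/\kappa_s)\circ\Phi_s^{-1}$ is a small compactly supported perturbation of $\hat H_s$, so its $p_0$-derivative is positive. Its zero set is therefore a graph $\{p_0=-H'_s\}$, with $H'\in\cH_e$ close to $H$. Its quotient by $\hat H'_s$ is smooth and positive, and we absorb it in $\kappa_s$.

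2. The projection to $N$ of $\Phi_{s'}\circ\nu$ is $C^1$-close to an embedding of $\Delta$. So it is an embedding, and its image contains a fixed neighbourhood of $\Sigma$. The class of the resulting form is read from the periods of the Liouville form. By upper semi-continuity, the fixed neighbourhood contains $\cN(H'_{s'},c')$. A time change preserves minimality and unique ergodicity, so Lemma \ref{Locate} applies.
\end{proof}

When we add a function to $F$, it is tacitly multiplied by a fixed cut-off, equal to $1$ near the zero section above $\Delta$ and near $s_0$.

\begin{lem}\label{Birkhoff}
If $H$ has a quartic torus of order $Q$ at $z$, then arbitrarily close to $H$ there is a family with an integrable quartic torus of order $Q$ at $z$.
\end{lem}

\begin{proof}
We look for a formal series $S=\sum_{j\geq4}S_j$, with $S_j$ homogeneous of weight $j$, whose time-one flow $\Psi$ makes $F\circ\Psi$ independent of $\varphi$. By \eqref{Bracket}, $S_j$ does not affect the terms of weight less than $j$, and it changes the term of weight $j$ by $-\omega\cdot\partial_\varphi S_j$. Since $\omega$ is Diophantine, we can choose the $S_j$ successively so that each term is replaced by its mean.

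By Borel's lemma, there are smooth functions $S=O_4$ and $G(I,y,\eta,s)$ such that $F\circ\Psi-G$ is flat along the central torus at $s=s_0$. We have $G=\omega\cdot I+O_4$. Its coefficient of $y^4$ is the mean of that of $F$, hence negative.

For $s=s_0$, the vector field of $S$ vanishes on the central torus, and its momentum components are $O(y^3)$ on the zero section. So $\Psi$ fixes the central torus, and its differential there preserves the tangent space of the zero section. The maps $\Psi_s$ are exact. Hence $\Phi_s\circ\Psi_s$ defines a chart on a smaller domain.

Fix $r$ such that $F\circ\Psi$ and $G$ are both negative on the zero section for $0<|y|\leq r$ and $s=s_0$. Let $0\leq\chi\leq1$ be a cut-off equal to $1$ near the origin, and subtract
\[
\chi\big((I,y,\eta,s-s_0)/\varepsilon\big)\,(F\circ\Psi-G)
\]
from $F\circ\Psi$. By flatness, this term tends to $0$ in $C^\infty$ with $\varepsilon$. The result is a convex combination of $F\circ\Psi$ and $G$, and equals $G$ near the central torus. We apply Lemma \ref{Perturb} with $\nu=0$ and shrink the chart.
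\end{proof}

\subsection{A KAM Theorem with Counter-Terms}

In this subsection there is no parameter $s$, and $1\leq m\leq d$. Let $\cE$ be the space of polynomials of weight at most $3$:
\[
S=u(\varphi,y)+\big(f(\varphi)+b(\varphi)y\big)\eta+v(\varphi)\cdot I,\qquad u=\sum_{j=0}^3u_j(\varphi)y^j .
\]
Let $\cE_0\subset\cE$ be the subspace, of dimension $m+6$, of those with constant coefficients. Let $\Pi$ be the truncation of Taylor series at weight $3$. To a small $S\in\cE$ we associate the exact symplectic map
\[
g_S(z,p)=\Big(\psi(z),\,{}^t(d_z\psi)^{-1}\big(p-d_zu\big)\Big),\qquad\psi(\varphi,y)=\big(\varphi+v,\ f+(1+b)y\big),
\]
where $z=(\varphi,y)$ and $p=(I,\eta)$. It sends the zero section to the graph of $-d(u\circ\psi^{-1})$.

Let $\mathbb A$ be a closed ball of parameters, possibly reduced to a point. Let $\mathbb W\subset\R^m$ be a closed ball, let $\gamma>0$, and set $\cK=\mathbb A\times(\mathbb W\cap DC_\gamma)$.

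\begin{prop}\label{KAM}
Let $(G_a)_{a\in\mathbb A}$ be a smooth family of functions independent of $\varphi$, defined on a fixed neighbourhood of the central torus. For every smooth family $F=(F_a)$ close enough to $G$ in $C^\infty$, there are $\Lambda_F\in C^d(\mathbb A\times\mathbb W,\cE_0)$ and $S_F:\cK\to\cE$ such that
\[
\big(F_a-\Lambda_F(a,\omega)\big)\circ g_{S_F(a,\omega)}=\omega\cdot I+O_4\quad\text{for all }(a,\omega)\in\cK.
\]
Moreover:
\begin{enumerate}
\item $\Lambda_G(a,\omega)=\Pi G_a-\omega\cdot I$, and $S_F\to0$ in $C^\infty$, uniformly on $\cK$, as $F\to G$;
\item the map $F\mapsto\Lambda_F$ is smooth, and at the points of $\cK$ its differential at $G$ is $\dot F\mapsto[\Pi\dot F_a]$.
\end{enumerate}
\end{prop}

We use the Nash-Moser theorem in the following form.

\begin{theo}[Hamilton {\cite[Part III, Theorem 3.3.1]{Ham}}]\label{NM}
Let $\mathcal F(f,g)$ be a smooth tame map between tame Fréchet spaces, with $\mathcal F(f_0,g_0)=0$. Assume that near $(f_0,g_0)$ there are smooth tame maps $V(f,g)h$, linear in $h$, and $B(f,g)(h,h')$, bilinear in $(h,h')$, such that
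\[
D_g\mathcal F(f,g)\,V(f,g)h=h+B(f,g)\big(\mathcal F(f,g),h\big).
\]
Then there is a smooth tame map $f\mapsto g(f)$ near $f_0$, with $g(f_0)=g_0$ and $\mathcal F(f,g(f))=0$.
\end{theo}

\begin{proof}[Proof of Proposition \ref{KAM}]
\textit{The functional setting.} Let $\mathfrak B$ be the Banach algebra of Whitney jets of order $d$ on $\cK$. Whitney's theorem gives a bounded linear extension operator $\mathfrak B\to C^d(\mathbb A\times\mathbb W)$. Define $\cE(\mathfrak B)$ and $\cE_0(\mathfrak B)$ by taking coefficients in $C^\infty(\T^m,\mathfrak B)$ and in $\mathfrak B$. These spaces are tame, as one sees from Fourier series. After a cut-off, $F$ also belongs to a tame space. For small $S\in\cE(\mathfrak B)$ with $[S]=0$, and for $\lambda\in\cE_0(\mathfrak B)$, set
\[
\tilde F=(F-\Lambda_G-\lambda)\circ g_S,\qquad\mathcal F(F;S,\lambda)=\Pi\tilde F-\omega\cdot I\in\cE(\mathfrak B),
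\]
where $\Lambda_G=\Pi G_a-\omega\cdot I$. To evaluate this expression we extend the jets, compute, and restrict to $\cK$. The result does not depend on the extensions.

Each Taylor coefficient of $\tilde F$ is a polynomial in the coefficients of $S$ and $\partial_\varphi S$, in $(\det d\psi)^{-1}$, and in derivatives of $F-\Lambda_G-\lambda$ evaluated along the image of the central torus. So these coefficients, and $\mathcal F$, are smooth tame maps. Also $\mathcal F(G;0,0)=0$.

\textit{The derivative.} Let $\dot S$ be a variation of $S$. To first order in $\varepsilon$, the map $g_S^{-1}\circ g_{S+\varepsilon\dot S}$ is the flow of the Hamiltonian
\[
\Xi=M_S\dot S:=X\cdot(p-du)+\dot u,\qquad X=(d\psi)^{-1}\dot\psi .
\]
The $\varphi$-component of $X$ is independent of $y$, and its $y$-component is affine in $y$. So $\Xi\in\cE(\mathfrak B)$. The operator $M_S$ is multiplication by a matrix that depends on the $1$-jet of $S$, and $M_0$ is the identity. Thus $M_S$ has a smooth tame inverse.

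Write $\tilde F=\omega\cdot I+\mathcal F+\tilde F'$ with $\tilde F'=O_4$. Then
\begin{equation}\label{Deriv}
D_{(S,\lambda)}\mathcal F\,(\dot S,\dot\lambda)=-\omega\cdot\partial_\varphi\Xi+D_1\Xi-\Pi(\dot\lambda\circ g_S)+\{\mathcal F,\Xi\},\qquad D_1\Xi:=\Pi\{\tilde F',\Xi\}.
\end{equation}
The last term is the quadratic error allowed in Theorem \ref{NM}. It remains to solve, for $h\in\cE(\mathfrak B)$,
\begin{equation}\label{Lin}
-\omega\cdot\partial_\varphi\Xi+D_1\Xi-\Pi(\dot\lambda\circ g_S)=h,\qquad[M_S^{-1}\Xi]=0.
\end{equation}

\textit{The linear equation.} Let $D_0\Xi=-\omega\cdot\partial_\varphi\Xi+[\Xi]$. For $l\neq0$, multiply $1/(l\cdot\omega)$ by a cut-off that vanishes where $|l\cdot\omega|\leq\gamma|l|^{-d^2}/4$ and equals $1$ where $|l\cdot\omega|\geq\gamma|l|^{-d^2}/2$. This shows that its $\mathfrak B$-norm grows polynomially in $|l|$. So $D_0$ has a tame inverse, which preserves weights. By \eqref{Bracket}, the differential operator $D_1$ raises weights by at least $1$. Hence $D=D_0+D_1$ has the smooth tame inverse
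\[
D^{-1}=\sum_{j=0}^3(-D_0^{-1}D_1)^jD_0^{-1}.
\]
For $(\dot\lambda,\mu)\in\cE_0(\mathfrak B)^2$, set $\Xi=D^{-1}\big(h+\Pi(\dot\lambda\circ g_S)+\mu\big)$. This solves \eqref{Lin} as soon as
\[
[\Xi]-\mu=0,\qquad[M_S^{-1}\Xi]=0.
\]
These conditions form a finite linear system in $(\dot\lambda,\mu)$ with coefficients in $\mathfrak B$. At $(G;0,0)$ the operator $D$ commutes with the mean, and the linear part of the system is
\[
(\dot\lambda,\mu)\mapsto\big(D^{-1}(\dot\lambda+\mu)-\mu,\ D^{-1}(\dot\lambda+\mu)\big).
\]
This map is invertible, so the system stays invertible nearby. We obtain a smooth tame solution of \eqref{Lin}.

Theorem \ref{NM} now gives $(S_F,\lambda_F)$. We define $\Lambda_F$ as $\Lambda_G$ plus the extension of $\lambda_F$. Finally, differentiate $\mathcal F(F;S_F,\lambda_F)=0$ at $F=G$ and take the mean. Since $[\dot S]=0$ and $D_1$ commutes with the mean there, \eqref{Deriv} gives $\dot\lambda=[\Pi\dot F]$.
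\end{proof}

\section{Construction of a Quartic Torus of Higher Order}\label{SecRenew}

\begin{prop}\label{Renew}
Assume that $H$ has a quartic torus at $z\in\cZ$, and let $n\geq1$. Arbitrarily close to $H$ there is a family having at $z$ a quartic torus whose order is a multiple of $n$.
\end{prop}

\subsection{An Informal Description}

We make one frequency ratio rational, with denominator $q$. This creates a slow angle $w$, defined modulo $1/q$, which moves according to $\dot w\approx\sigma y$. A very weak force $\dot y\approx-\varepsilon w/\sigma$ turns this into a rotation of the $(w,y)$-plane, and so creates a chain of $q$ islands. The islands are short and thin. At their scale the term $y^4$ is negligible, so we are free to decide which motions in them are minimizing. We select one closed curve around the centre of the island, and make the action degenerate to fourth order along it. This curve takes the place of the angle lost in the resonance.

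\subsection{The Model}

Consider the plane $(W,Y)$, with momenta $(Z,E)$, and set $\rho^2=W^2+Y^2$. The mean of $W^{2j}$ over the circle of radius $\rho$ is a positive multiple of $\rho^{2j}$. Hence there is an even polynomial $V_0(W)$ of degree $8$, with positive leading coefficient, such that the mean of $V_0(W)+Y^2$ over this circle is $(\rho^2-1)^4$.

Choose $\rho_0>2$ such that $V_0(W)+Y^2\geq1$ for $\rho\geq\rho_0$. Let $\chi(W)\in[0,1]$ be a compactly supported cut-off, equal to $1$ for $|W|\leq\rho_0+1$. Set $V=\chi V_0+1-\chi$. Then $V+Y^2\geq1$ for $\rho\geq\rho_0$. For $\beta\in\R^6$, define
\begin{equation}\label{Model}
P_\beta=\chi(W)\Big(-WE+\sum_{j=0}^3\beta_jW^{2j}+(\beta_4+\beta_5W^2)YE\Big)-V(W)-Y^2,\qquad K_\beta=YZ+P_\beta .
\end{equation}

\begin{lem}\label{LemModel}
Let $K'$ be a smooth function of $(W,Y,Z,E)$, close enough to $YZ$ in $C^\infty$ on a fixed large compact set. Then there are a small $\beta\in\R^6$ and a smooth function $U(W,Y)$, supported in $\{\rho\leq\rho_0+1\}$, with the following properties.
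\begin{enumerate}
\item On the graph of $dU$ above $\{\rho\leq\rho_0+1\}$, the function $K'+P_\beta$ is non-positive and vanishes exactly on one closed curve.
\item Near this curve there are symplectic coordinates $(x,y';\zeta',\eta')\in T^*(\T^1\times\R)$, whose zero section is the graph of $dU$, in which $K'+P_\beta=\omega'\zeta'+O_4$. Here $\omega'>0$ and the coefficient of $y'^4$ is negative.
\end{enumerate}
Moreover, $\beta\to0$ and $U$ stays bounded in $C^2$ as $K'\to YZ$.
\end{lem}

\begin{proof}
A polynomial with zero mean on all circles about the origin is the image of a polynomial under $Y\partial_W-W\partial_Y$. Let $\chi_0(\rho)\in[0,1]$ be equal to $1$ for $\rho\leq\rho_0$ and to $0$ for $\rho\geq\rho_0+1$. We obtain a smooth $U_0$, supported in $\{\rho\leq\rho_0+1\}$, with
\[
(Y\partial_W-W\partial_Y)U_0=\chi_0\big(V_0+Y^2-(\rho^2-1)^4\big).
\]
On the graph of $dU_0$, the function $K_0$ then equals
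\begin{equation}\label{Slack}
-\chi_0(\rho^2-1)^4-(1-\chi_0)(V+Y^2),
\end{equation}
which is negative except on the unit circle.

For $|y'|\leq3/4$, set $W=\sqrt{1+y'}\cos2\pi x$ and $Y=-\sqrt{1+y'}\sin2\pi x$. Let $(\zeta',\eta')$ be the conjugate momenta, measured from the graph of $dU_0$. Since $K_0$ is affine in the momenta,
\[
K_0=\frac{\zeta'}{2\pi}-y'^4,\qquad E=\partial_YU_0-\frac{W\zeta'}{2\pi(1+y')}+2Y\eta'.
\]
Apply Proposition \ref{KAM} with $m=1$, $G=K_0$, $\mathbb A$ a point, and $\mathbb W\subset DC_\gamma$ a small interval around $1/2\pi$. The map
\[
(\beta,\omega')\mapsto\Lambda_{K_\beta}(\omega')\in\cE_0\simeq\R^7
\]
vanishes at $(0,1/2\pi)$. Its partial derivatives there are as follows.
\begin{itemize}
\item In $\omega'$, we get $-\zeta'$.
\item In $\beta_j$ for $0\leq j\leq3$, we get a positive multiple of $(1+y')^j$.
\item In $\beta_4$ and $\beta_5$, we get $(1+y')\eta'$ and $\frac14(1+2y')\eta'$, up to cubic polynomials in $y'$. Indeed $[2Y^2]=1+y'$ and $[2W^2Y^2]=\frac14(1+y')^2$, while $[WY]=[W^3Y]=0$.
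\end{itemize}
These seven polynomials form a basis of $\cE_0$, so the zero is non-degenerate. By Brouwer's theorem, the nearby continuous map $(\beta,\omega')\mapsto\Lambda_{K'+P_\beta}(\omega')$ has a zero, which tends to $(0,1/2\pi)$ as $K'\to YZ$. At this zero,
\[
(K'+P_\beta)\circ g_S=\omega'\zeta'+O_4,
\]
with $S\to0$ in $C^\infty$. The restriction of this function to the zero section has a vanishing $3$-jet at $y'=0$ and is $C^4$-close to $-y'^4$. By Taylor's formula, it is at most $-y'^4/2$ for $|y'|\leq2/3$.

The image of the zero section under $g_S$ is the graph of $d(U_0+U_1)$, with $U_1\to0$ in $C^\infty$. Set $U=U_0+\chi_1U_1$, where the fixed cut-off $\chi_1$ equals $1$ for $|y'|\leq1/4$ and is supported in $\{|y'|<1/2\}$. On $\{|y'|\leq1/4\}$, the first property has just been proved. On the rest of the disc $\{\rho\leq\rho_0+1\}$, it follows from the strict negativity of \eqref{Slack}. The coordinates of the second property are those given by $g_S$.
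\end{proof}

\subsection{Proof of Proposition \ref{Renew}}

By Lemma \ref{Birkhoff}, we may assume that the local Hamiltonian is $G(I,y,\eta,s)=\omega\cdot I+O_4$. Let $Q$ be the order and $z=(s_0,c)$. Fix $r$ such that $G(0,y,0,s_0)\leq0$ for $|y|\leq r$. All the perturbations below can be made arbitrarily small, and Lemma \ref{Perturb} will be applied once, to their sum.

\paragraph{The Resonance.}
Choose coprime integers $q'$ and $q\geq1$ such that $n$ divides $q$ and $q'/q$ is very close to $\omega_d/\omega_1$. For instance, take for $q$ a high power of $2n$ and $q'\equiv1$ modulo $2n$. By adding a small multiple of $I_d$ to $G$, we arrange that $\omega_d=q'\omega_1/q$. Set
\[
w=\varphi_d-\frac{q'}q\varphi_1\in\R\big/\tfrac1q\Z,\qquad G^{\mathrm{red}}(\zeta,y,\eta)=G\Big(\big(-\tfrac{q'}q\zeta,0,\dots,0,\zeta\big),y,\eta,s_0\Big).
\]
On the differential of a function $u(w,y)$, and for $s=s_0$, the function $G$ equals $G^{\mathrm{red}}(\partial_wu,y,\partial_yu)$. The term linear in $\zeta$ vanishes, so
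\[
G^{\mathrm{red}}=\sigma y\zeta+a_1\eta^2+a_2y^2\eta+a_3y^4+O_5 .
\]
By adding a small multiple of $yI_d$ to $G$, we arrange that $\sigma\neq0$. Neither addition changes $G$ on the zero section. The numbers $q$, $q'$ and $\sigma$ are now fixed.

\paragraph{The Rescaling.}
For small $\delta,\tau>0$, set
\[
w=\delta W,\qquad y=\tau Y/\sigma,\qquad\zeta=\tau^3Z/\delta,\qquad\eta=\sigma\tau^2E .
\]
Then $\zeta\,dw+\eta\,dy=\tau^3(Z\,dW+E\,dY)$. For fixed $\delta$, and in $C^\infty$ on compact sets,
\[
K':=\frac\delta{\tau^4}G^{\mathrm{red}}=YZ+\delta\big(a_1\sigma^2E^2+a_2\sigma^{-1}Y^2E+a_3\sigma^{-4}Y^4\big)+O(\tau).
\]
Fix $\delta$ so small that Lemma \ref{LemModel} applies for all small $\tau$, and that $\chi(w/\delta)$ is supported in $\{|w|<1/2q\}$. Let $\beta$ and $U$ be given by that lemma. We add to $G$ the function
\[
P=\frac{\tau^4}\delta\,P_\beta\Big(\frac w\delta,\frac{\sigma y}\tau,\frac\eta{\sigma\tau^2}\Big),\qquad|w|\leq\frac1{2q},
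\]
where the arguments are $(W,Y,E)$. It is independent of $w$ near $w=\pm1/2q$, so it extends periodically. By \eqref{Model}, $P$ is a combination of $\tau^4$, $\tau^2y^2$, $\tau^2\eta$ and $\tau y\eta$. The coefficients are functions of $w$ whose derivatives are bounded independently of $\tau$. Hence $P\to0$ in $C^\infty$ as $\tau\to0$.

Consider on $\Delta$ the exact form
\[
\nu=d\big(\tau^3U(w/\delta,\sigma y/\tau)\big).
\]
Its $C^1$-norm is $O(\tau)$. On its graph, and for $s=s_0$, the function $G+P$ equals $\tau^4/\delta$ times the value of $K'+P_\beta$ on $dU$. For $\rho\leq\rho_0+1$, its sign is given by Lemma \ref{LemModel}. For $\rho\geq\rho_0+1$, we have $dU=0$, $G^{\mathrm{red}}(0,y,0)\leq0$ and $P_\beta\leq-1+O(|\beta|)<0$. So $G+P\leq0$ on the whole graph of $\nu$, with equality exactly when $(W,Y)$ lies on the closed curve of the lemma.

\paragraph{The New Chart.}
Since $q'$ and $q$ are coprime, the formulas
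\begin{equation}\label{Cover}
\varphi_1=q\theta_1,\qquad\varphi_j=\theta_j\quad(2\leq j\leq d-1),\qquad\varphi_d=q'\theta_1+w
\end{equation}
define coordinates $(\theta,w)\in\T^{d-1}\times(-\frac1{2q},\frac1{2q})$ on an open subset of $\T^d$. Let $(J,\zeta)$ be the conjugate momenta. The function $G+P$ is independent of $\theta$, and it equals $G^{\mathrm{red}}+P$ for $J=0$ and $s=s_0$.

We replace $(w,y;\zeta,\eta)$ by the coordinates of Lemma \ref{LemModel}, with momenta multiplied by $\tau^3$. This change is symplectic, and the new zero section lies in the graph of $\nu$. Giving $J$ the weight $3$, we get
\[
G+P=\varpi(x)\cdot J+\omega''\zeta'+O_4,\qquad\omega''=\tau\omega'/\delta>0,
\]
for some smooth $\varpi:\T^1\to\R^{d-1}$. The coefficient of $y'^4$ is negative. Let $v(x)$ solve $\omega''\partial_xv=\varpi-[\varpi]$. The cotangent lift of $\theta=\theta'+v(x)$ preserves the weights and replaces $\varpi(x)$ by $[\varpi]$.

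Finally, we add a small linear function of $(J,\zeta')$, cut off in the new chart, to make the frequency vector Diophantine. This term vanishes on the graph of $\nu$. With the angles $(\theta'_1,\dots,\theta'_{d-1},x)$, condition (Q1) now holds.

Lemma \ref{Perturb} shows that we have a chart, that the class $c$ is unchanged, and that (Q3) holds. By \eqref{Cover}, on the new torus $dt$ is cohomologous to $qQ\,d\theta_1'$, and $d\varphi_j$ is cohomologous to $d\theta'_j$ for $2\leq j\leq d-1$. Since $k+1\leq d-1$, condition (Q2) holds with the order $qQ$. \qed

\section{Persistence of Quartic Tori}\label{SecPersist}

For an open set $B\subset\cZ$, let $\cO(B)\subset\cH_e$ be the set of families having a quartic torus at some point of $B$.

\begin{prop}\label{Persist}
Let $\cV\subset\cH_e$ be an open set that meets $\cO(B)$. There are a non-empty open set $\cV'\subset\cV$ and two open balls $B_0,B_1$, with disjoint closures contained in $B$, such that $\cV'\subset\cO(B_0)\cap\cO(B_1)$.
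\end{prop}

Two of our three parameters will cancel the terms in $y^2$ and $y^3$. The third will serve to find a Diophantine frequency.

\subsection{A Non-Degeneracy Condition}

Let $G(I,y,\eta,s)=\omega^0\cdot I+O_4$ with $\omega^0_1\neq0$. We use $j_0=\omega^0\cdot I$ and $I_2,\dots,I_d$ as linear coordinates on the space of actions. We also set
\[
(j_1,j_2,j_3)=(I_2,\dots,I_{k+1},\,s-s_0)\in\R^{k}\times\R^e .
\]
Let $a=(j_0,j_1,j_2,j_3,y_0,\eta_0,\eta_1)\in\R^7$. Denote by $(I(a),s(a))$ the point with coordinates $j_0,\dots,j_3$ and with $I_i=0$ for $i>k+1$. Define the symplectic map $\Theta_a$ and the function $G_a$ by
\[
\Theta_a(\varphi,y;I,\eta)=\big(\varphi,\ y+y_0;\ I+I(a),\ \eta+\eta_0+\eta_1y\big),\qquad G_a=G(\cdot,s(a))\circ\Theta_a .
\]
We write
\[
\Pi G_a=\sum_{i=0}^3V_i(a)y^i+\big(X_0(a)+X_1(a)y\big)\eta+\omega(a)\cdot I .
\]
The six functions $V_i$ and $X_i$ vanish at $a=0$. We call $G$ \textit{non-degenerate} if the following two conditions hold.
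\begin{enumerate}[label=(N\arabic*)]
\item Their Jacobian with respect to $(j_0,j_1,j_2,y_0,\eta_0,\eta_1)$ is non-zero at $0$. Their common zero set is then locally a curve $a(\sigma)$, parametrized by $\sigma=j_3$.
\item The curve $\sigma\mapsto\omega(a(\sigma))\in\R^d$ and its first $d-1$ derivatives are linearly independent at $\sigma=0$.
\end{enumerate}

\begin{lem}\label{Nondeg}
One can make $G$ non-degenerate by adding an arbitrarily small polynomial in $(I,y,\eta,s-s_0)$, of bounded degree, all of whose monomials have weight at least $4$.
\end{lem}

\begin{proof}
Keep $\omega^0$ fixed. The Jacobian in (N1) is a polynomial in finitely many Taylor coefficients of $G$ of weight at least $4$. By implicit differentiation, the determinant in (N2) is such a polynomial divided by a power of the Jacobian. So non-degeneracy is the non-vanishing of one polynomial in these coefficients, and it suffices to exhibit one non-degenerate function. Take
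\[
G=j_0+\tfrac12\eta^2-y^4+j_1y+j_2y^2+\sum_{i=2}^dj_3^{\,i-1}I_i .
\]
The linear parts of $V_0,\dots,V_3,X_0,X_1$ at $a=0$ are $j_0,j_1,j_2,-4y_0,\eta_0,\eta_1$, which gives (N1). Along the curve, $\eta_0=\eta_1=y_0=j_2=j_1=0$. The derivatives of $G$ with respect to $(j_0,I_2,\dots,I_d)$ are then positive multiples of $1,\sigma,\dots,\sigma^{d-1}$. This gives (N2).
\end{proof}

We also need the following estimate of Pyartli \cite{Pya}; see also \cite[Theorem 17.1]{Rus}.

\begin{lem}\label{Pyartli}
Let $\mathcal J$ be a compact interval and $C_1>0$. There is $C_2$ with the following property. If $\|f\|_{C^d(\mathcal J)}\leq C_1$ and $\max_{0\leq i<d}|f^{(i)}|\geq1/C_1$ on $\mathcal J$, then for all $\varepsilon>0$ the set $\{|f|\leq\varepsilon\}$ has measure at most $C_2\varepsilon^{1/(d-1)}$.
\end{lem}

\subsection{Proof of Proposition \ref{Persist}}

By Lemma \ref{Birkhoff}, some $H\in\cV$ has an integrable quartic torus at a point $(s_0,c)\in B$. By Lemma \ref{Nondeg}, and Lemma \ref{Perturb} with $\nu=0$, we may assume that its local Hamiltonian $G$ is non-degenerate.

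\paragraph{Choice of the Constants.}
Fix $r>0$, and then a small closed ball $\mathbb A\subset\R^7$ around $0$, such that $\partial_y^4G_a$ is negative on the zero section for $|y|\leq2r$ and $a\in\mathbb A$. The map $\Theta_a$ sends the zero section to the graph of a closed form cohomologous to $I(a)\cdot d\varphi$. We take $\mathbb A$ so small that this form and $s(a)$ satisfy, with a margin, the smallness assumptions of Lemma \ref{Perturb}. We also require that
\[
z(a):=\Big(s(a),\ c+\sum_{j=2}^{k+1}I_j(a)c_j\Big)\in B\quad\text{for all }a\in\mathbb A .
\]
Since the $c_j$ are independent, $z(a)$ determines $j_3$.

Choose an interval around $0$ on which $a(\sigma)$ is interior to $\mathbb A$ and the determinants of (N1) and (N2) do not vanish. Choose a closed ball $\mathbb W$ containing the corresponding frequencies in its interior. The map $\sigma\mapsto z(a(\sigma))$ is injective. So there are two non-trivial compact subintervals $\mathcal J_0,\mathcal J_1$ that it sends into open balls $B_0,B_1$, with disjoint closures contained in $B$.

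Let $\tilde\omega:\mathcal J_i\to\R^d$ be any curve $C^d$-close to $\omega(a(\cdot))$. Lemma \ref{Pyartli} applies uniformly to the functions $l\cdot\tilde\omega/|l|$, for $l\in\Z^d\setminus\{0\}$. Hence
\[
\operatorname{meas}\{\sigma\in\mathcal J_i:\tilde\omega(\sigma)\notin DC_\gamma\}\leq C_2\,\gamma^{\frac1{d-1}}\sum_{l\neq0}|l|^{-\frac{d^2+1}{d-1}} .
\]
The series converges. We fix $\gamma$ so small that every such curve meets $DC_\gamma$.

\paragraph{The Perturbed Tori.}
Let $H'$ be close to $H$, and let $F$ be its local Hamiltonian in the same chart. Apply Proposition \ref{KAM}, with $m=d$, to $F_a=F(\cdot,s(a))\circ\Theta_a$.

The map $\Lambda_G$ vanishes along the curve $(a(\sigma),\omega(a(\sigma)))$. Its differential with respect to the variables other than $j_3$ is invertible there. Since $\Lambda_F$ is $C^d$-close to $\Lambda_G$, the implicit function theorem gives a $C^d$-close curve of zeros of $\Lambda_F$ above each $\mathcal J_i$. By the choice of $\gamma$, this curve contains a point $(a,\omega)\in\cK$. We have $z(a)\in B_i$ and
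\[
F(\cdot,s(a))\circ\Theta_a\circ g_S=\omega\cdot I+O_4,\qquad S=S_F(a,\omega).
\]
If $H'$ is close enough to $H$, the fourth $y$-derivative of this function is negative on the zero section for $|y|\leq2r$. By Taylor's formula, the function is negative there except for $y=0$.

The image of this part of the zero section under $\Theta_a\circ g_S$ contains the graph of a closed form $\nu$ on $\Delta$. This form is $C^1$-small and cohomologous to $I(a)\cdot d\varphi$. By Lemma \ref{Perturb}, the embeddings $\Phi_s\circ\Theta_a\circ g_S$ form a chart in which $H'$ has a quartic torus at $z(a)$. Condition (Q2) is inherited, since the new torus is a small deformation of the old one. So a neighbourhood $\cV'\subset\cV$ of $H$ is contained in $\cO(B_0)\cap\cO(B_1)$. \qed

\section{Proof of the Main Theorems}\label{SecProof}

\subsection{The Baire Argument}

\begin{theo}\label{General}
Let $B\subset\cZ$ be open. Every $H$ in a residual subset of $\cH_e$ has the following property. If $H$ lies in the closure of $\cO(B)$, then $B$ contains a Cantor set of points $(s,c)$ for which $(H_s,c)$ is universal.
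\end{theo}

\begin{proof}
The boundary of a closed set is nowhere dense. So it suffices to prove that the conclusion holds on a residual subset of the interior $\mathcal W$ of $\overline{\cO(B)}$. We use the Banach-Mazur game, in which two players alternately choose a decreasing sequence of non-empty open subsets of $\mathcal W$. If the second player can force the intersection to lie in a given set, then this set is residual in $\mathcal W$ \cite{Oxt}.

Let $(\mathrm P_n)$ be the following property of $(H,s,c)$: the pair $(H_s,c)$ is $n!$-divisible, and its set of minimizing measures has Prokhorov diameter less than $1/n$. This property is open, by Proposition \ref{Facts}. It holds in the presence of a quartic torus whose order is a multiple of $n!$.

Set $B_\emptyset=B$. At the $n$-th move, the second player will produce an open set $\mathcal U_n$ and open balls $B_{\mathbf w}$, indexed by the words $\mathbf w\in\{0,1\}^n$, such that:
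\begin{enumerate}[label=(\alph*)]
\item the balls have diameter less than $1/n$ and disjoint closures, and $\overline{B_{\mathbf wi}}\subset B_{\mathbf w}$ for $\mathbf w$ of length $n-1$ and $i=0,1$;
\item $\mathcal U_n\subset\cO(B_{\mathbf w})$ for every $\mathbf w\in\{0,1\}^n$;
\item $(\mathrm P_n)$ holds on $\mathcal U_n\times\overline{B_{\mathbf w}}$ for every $\mathbf w\in\{0,1\}^n$.
\end{enumerate}
Let $\cV$ be the set just chosen by the first player. Every non-empty open subset of $\cV$ meets $\cO(B_{\mathbf w})$, for each word $\mathbf w$ of length $n-1$. For $n=1$ this is the definition of $\mathcal W$, and for $n>1$ it follows from (b).

Treat these words one after the other. By Proposition \ref{Renew}, some $H\in\cV$ has a quartic torus of order divisible by $n!$ at a point $z\in B_{\mathbf w}$. Shrink $\cV$ around $H$, and take a ball $B'\subset B_{\mathbf w}$ around $z$, of diameter less than $1/n$, such that $(\mathrm P_n)$ holds on $\cV\times B'$. Proposition \ref{Persist}, applied to $\cV$ and $B'$, gives the balls $B_{\mathbf w0},B_{\mathbf w1}$ and a smaller open set, which we rename $\cV$. After the last word, set $\mathcal U_n=\cV$.

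Let $H\in\bigcap_n\mathcal U_n$. At each point $(s,c)$ of the Cantor set $\bigcap_n\bigcup_{|\mathbf w|=n}\overline{B_{\mathbf w}}$, all the properties $(\mathrm P_n)$ hold. So $(H_s,c)$ has a unique minimizing measure and is $Q$-divisible for every $Q$. By Proposition \ref{Criterion}, it is universal.
\end{proof}

\subsection{The First Quartic Torus}

\begin{proof}[Proof of Theorem \ref{Main1}]
Take $k=3$, $e=0$ and $C=H^1(\T^d,\R)$. Intersect the residual sets of Theorem \ref{General} over a countable basis of open sets $B$. It remains to show that a Hamiltonian $H$ with a KAM torus of class $c_0$ is a limit of Hamiltonians with a quartic torus at $c_0$.

Let $u$ be the corresponding smooth solution, and set $\xi=c_0-\alpha(c_0)dt+du$. Use the coordinates $(t,x)$ on $N$ in which the flow is linear, and measure the momenta $(p_0,p)$ from the graph of $\xi$. Then
\[
\hat H=p_0+\varpi\cdot p+O(|p|^2)
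\]
for some $\varpi\in\R^d$. Choose $\varpi'$ close to $\varpi$, such that $\varpi'_d=q'/q$ is rational, in lowest terms, and $\omega=(1/q,\varpi_1',\dots,\varpi_{d-1}')$ is Diophantine. Add to $H$ the small function
\[
(\varpi'-\varpi)\cdot p-\varepsilon\sin^4\pi(qx_d-q't),\qquad\varepsilon>0,
\]
multiplied by a fixed cut-off in $p$. The new extended Hamiltonian is non-positive on the graph of $\xi$. It vanishes there exactly above $\Sigma=\{qx_d-q't\in\Z\}$.

Near $\Sigma$, set $t=q\varphi_1$, $x_j=\varphi_{j+1}$ for $j<d$, and $x_d=q'\varphi_1+y$. The extended Hamiltonian becomes $\omega\cdot I-\varepsilon\sin^4(\pi qy)$, plus terms at least quadratic in the momenta. This gives (Q1). Condition (Q2) holds with $Q=q$, because each $d\varphi_j$ is the restriction of a closed form on $N$. Lemma \ref{Locate} with $U=N$ gives (Q3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $k=0$, $e=3$ and $C=\{0\}$. Embed $\T^{d-1}$ as a hypersurface in a ball of $M$, with tubular coordinates $(\varphi_2,\dots,\varphi_d,y)$. Let $X$ be a vector field equal to $\sum_{j\geq2}\varpi_j\partial_{\varphi_j}$ near this hypersurface. Let $V$ be a smooth function equal to $y^4$ near the hypersurface and positive away from it. In the spirit of Mañé's examples \cite{Man}, set
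\[
H=\tfrac12|p|^2+\varepsilon\chi(|p|)\big(p\cdot X-V\big),
\]
where the cut-off $\chi$ equals $1$ near $0$ and is supported in $[0,R)$. For small $\varepsilon>0$, $H$ belongs to $\cH$. We choose $\varepsilon$ and $\varpi$ so that $(1,\varepsilon\varpi)$ is Diophantine.

Set $\varphi_1=t$ and apply Lemma \ref{Locate} with $\xi=0$. This shows that the constant family $H$ has a quartic torus of order $1$. By Proposition \ref{Persist}, $\cO(\cZ)$ has non-empty interior. Theorem \ref{General} concludes the proof.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Our perturbations depend on the momenta. We do not know whether Theorem \ref{Main1} holds for genericity in the sense of Mañé, where only potentials are added.
\item The bound $d\geq5$ comes from the two dimensions of the island and the three parameters of Section \ref{SecPersist}. For a single generic Hamiltonian, the cases $d=2,3,4$ are not settled here.
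\item Unlike the solution constructed in \cite{Cha}, our recurrent solutions are only shown to be Lipschitz.
\end{enumerate}
\end{rem}

\end{document}
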